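\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Ca}{{\mathcal C}}
\newcommand{\Ea}{{\mathcal E}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Ka}{{\mathcal K}}
\newcommand{\La}{{\mathcal L}}
\newcommand{\Oa}{{\mathcal O}}
\newcommand{\Pa}{{\mathcal P}}
\newcommand{\Td}{{\rm Todd}}
\newcommand{\vir}{{\rm vir}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

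\begin{document}

\begin{center}
{\Large Laplace Integrals and Mirror Monodromy\\[4pt] in Toric Varieties}
\end{center}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Horja's theorem on monodromy and Fourier--Mukai
functors for Calabi--Yau complete intersections in toric varieties. An edge
of the secondary polytope issuing from a smooth phase $W$ determines a
complex of sheaves on $W\times W$ and a loop in the complex moduli space of
the mirror. The theorem says that the two act in the same way on the periods.

Earlier proofs carry the periods to the adjacent phase by Mellin--Barnes
integrals and then bring them back. Ours makes no use of the adjacent phase.
Near the discriminant, each one--variable slice of the period series is a
Laplace integral plus a holomorphic function, and its monodromy is found by
turning the ray of integration. The residues that appear are the direct
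images of line bundles on a weighted projective bundle. The two combinatorial
conditions imposed in the original proof are not needed, and contractions
whose fibered product has excess dimension are included.
\end{abstract}

\section{Introduction}

Monodromy has been part of mirror symmetry since the study of the quintic
threefold in \cite{CDGP}. Kontsevich's homological mirror symmetry conjecture
\cite{Kont} explains its r\^ole. A loop in the moduli space of complex
structures of a Calabi--Yau manifold $M$ should act on the Fukaya category of
$M,$ and hence on the derived category of the mirror manifold $W.$ The
monodromy of the periods of $M$ should therefore be the cohomology action of a
kernel on $W\times W.$

Horja \cite{H} confirmed this prediction for a general class of loops, with
$W$ a smooth complete intersection in a toric variety $X.$ An edge $F$ of the
secondary polytope at the vertex of $W$ gives a rational curve in the
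compactified moduli space of $M,$ and a loop $\gamma_F$ around the
discriminant close to that curve. It also gives an extremal contraction of
$X,$ which restricts to a map $E\to Z$ on a subvariety $E\subset W.$ Horja
built a complex $\Ea^\bullet(F)$ from the diagonal of $W\times W$ and the
fibered product $Y=E\times_ZE.$ His main theorem \cite[theorem 4.21]{H} states
that the $H^*(W,\CC)$--valued series $\Psi$ of periods is transformed along
$\gamma_F$ by the cohomology action of this complex:
\begin{equation}\label{eq:main}
\Psi\ \longmapsto\ \Phi^H_{\Ea^\bullet(F)}(\Psi).
\end{equation}

The proof in \cite{H} continues $\Psi$ to the other end of the rational curve
by a Mellin--Barnes integral, returns along a different path, and evaluates
the resulting double residue. The answer is compared with a Riemann--Roch
calculation on $Y.$ Later work provides a more conceptual route. A single
crossing of the wall was identified with a Fourier--Mukai equivalence between
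the two phases by Borisov and Horja \cite{BH}, Coates, Iritani and Jiang
\cite{CIJ}, and Han \cite{Han}. Aleshkin and Liu \cite{AL} treated gauged
linear sigma models by means of the grade restriction rule of Herbst, Hori and
Page \cite{HHP}. Halpern-Leistner and Shipman \cite{HLS} showed that the
composition of two crossings is a spherical twist (see also \cite{AA}). These
results relate different phases, and in that respect say more than
(\ref{eq:main}). To deduce (\ref{eq:main}) from them, however, one needs the
solutions and the $K$--theory of the second phase, the connection formula, and
the identification of the composition.

The purpose of this work is to prove (\ref{eq:main}) without any of these
steps. We cut $\Psi$ into series of the form $\sum_m A(m)e^{mu},$ where $A$ is
a quotient of $\Gamma$--functions and the discriminant is at $u=0.$ Up to a
function holomorphic at $u=0,$ such a sum equals the Laplace integral of $A$
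along a ray in the fourth quadrant. On that ray, the reflection formula shows
that $A$ is exponentially close to a second quotient $B,$ whose poles are all
on the positive axis. As $u$ goes around $0,$ the ray turns through the left
half plane and arrives in the first quadrant. The change in the integral is
the sum of the residues of $B,$ and this is the monodromy formula. To
recognize it as the action of $\Ea^\bullet(F),$ it is enough to test it on
line bundles, where it reduces to the two expansions of a geometric series.

The ingredients have a history. The slicing of $\Psi,$ the complex
$\Ea^\bullet(F)$ and the shape of the residue formula are due to Horja. The
study of a power series through an integral of its interpolated coefficients
goes back to Le Roy \cite{LeRoy} and Lindel\"of \cite{Lin}, and turning the
ray of a Laplace integral is classical. Integral transforms of balanced
$\Gamma$--products were applied to hypergeometric monodromy by N{\o}rlund
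\cite{Nor} and by Golyshev and Mellit \cite{GM}. The idea of computing in
$K$--theory, so as to avoid Riemann--Roch on singular spaces, is taken from
\cite{BH}.

One point of the statement requires care. The description of $Y$ used in
\cite{H}, as a complete intersection in a family of weighted projective
spaces, is not valid for every edge. When it fails, (\ref{eq:main}) can be
false for the ordinary structure sheaf $\Oa_Y$; section \ref{sec:2par} gives
an example. We work with the Koszul complex of the equations of $Y.$ This
gives exactly Horja's kernel whenever his description of $Y$ holds (lemma
\ref{lem:compare}), and it makes (\ref{eq:main}) true for all edges.
Conditions 3.1 and 4.1 of \cite{H} are not assumed.

The plan is as follows. Section \ref{sec:toric} introduces the toric data, the
series and the loop. Section \ref{sec:mon} proves the monodromy formula
(theorem \ref{thm:mon}). Section \ref{sec:ker} computes the action of the
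kernel and ends with the main result (theorem \ref{thm:main}), which also
yields the one--parameter dictionary of \cite{H}. We do not revisit the other
topics of \cite{H}, namely the solutions at the remaining boundary points and
the two--parameter loops that do not come from edges.

\section{Toric Varieties and the Period Series}\label{sec:toric}

\subsection{The Smooth Phase and Its Edges}

We refer to \cite{CLS} for toric varieties and to \cite{GKZ} for secondary
polytopes. Let $X=X_\Sigma$ be a projective simplicial toric variety, with ray
generators $v_{k+1},\ldots,v_N$ and toric divisors $D_{k+1},\ldots,D_N.$ Fix a
nef--partition $\sum_{j>k}D_j=E_1+\dots+E_k,$ so that each $E_j$ is Cartier
and globally generated. Let $W$ be the common zero locus of generic sections
$\sigma_j$ of $\Oa(E_j).$ As in \cite{H}, we assume that $W$ is smooth and
disjoint from the singular locus of $X.$ Put $D_j:=-E_j$ for $j\le k.$

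Let $\LL:=\Hom(\Cl(X),\ZZ),$ and write $\ell_j:=D_j\cdot\ell$ for
$\ell\in\LL_\CC.$ These coordinates satisfy $\sum_{j=1}^N\ell_j=0,$ and they
identify $\LL$ with the lattice of relations of the $\cA$--set of the
nef--partition. The cone of the secondary fan corresponding to the phase $W$
is the nef cone $\Ca\subset\LL_\RR^\vee$ of $X.$ Its dual
$\Ca^\vee\subset\LL_\RR$ is the Mori cone, on which $\ell_j\le0$ for $j\le k.$

The edges of the secondary polytope at the vertex of $W$ correspond to the
extremal rays of $\Ca^\vee.$ Fix such an edge $F.$ Let $h\in\LL$ be the
primitive generator of its ray, and let $\omega_0$ be a rational point in the
relative interior of the facet $\Ca\cap h^\perp.$ Define
\begin{gather*}
I_+:=\{j:h_j>0\},\qquad I_0:=\{j>k:h_j=0\},\\
I_-':=\{j>k:h_j<0\},\qquad I_-'':=\{j\le k:h_j<0\},\qquad I_-:=I_-'\cup I_-'',
\end{gather*}
and
\[
\eta:=\sum_{j\in I_+}h_j=\sum_{j\in I_-}|h_j|,\qquad
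d:=\prod_{j\in I_+}h_j,\qquad
\kappa:=\prod_{j\in I_+\cup I_-}|h_j|^{h_j}.
\]

\begin{conv}
A subset $J\subset\{k+1,\ldots,N\}$ is called a {\bf cone} if the vectors
$v_j,$ $j\in J,$ are the ray generators of a cone of $\Sigma.$ A subset of a
cone is a cone.
\end{conv}

The following facts are standard (compare \cite{Reid}).

\begin{lemma}\label{lem:cones}
\
\begin{enumerate}
\item If $\xi\in\LL_\RR$ and $\{j>k:\xi_j<0\}$ is a cone, then
$\xi\in\Ca^\vee.$
\item $I_+$ is not a cone.
\item If $J\subset I_0$ and $I_-'\cup J$ is a cone, then
$I_-'\cup J\cup(I_+\setminus\{j_0\})$ is a cone for every $j_0\in I_+.$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega$ in the interior of $\Ca,$ the fan $\Sigma$ is the normal fan of
the polytope of $\omega.$ Hence a set is a cone if and only if $\omega$ is a
nonnegative combination of the $D_j$ with $j>k$ outside that set. Pairing such
a combination with $\xi$ proves 1, and $\omega\cdot h>0$ proves 2. In 3, by
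passing to the limit, $\omega_0$ is a nonnegative combination of the $D_j$
with $j\in I_+\cup(I_0\setminus J).$ No $j\in I_+$ occurs, since
$\omega_0\cdot h=0.$ Now apply the criterion to $\omega_0+\epsilon D_{j_0},$
which is interior to $\Ca$ for small $\epsilon>0.$
\end{proof}

\subsection{The Period Series}\label{sec:series}

Let $\Ha\subset H^*(W,\CC)$ be the subalgebra generated by the classes of the
$D_j.$ We use the same letter for a divisor and its class in $\Ha.$ For
$J\subset\{k+1,\ldots,N\}$ we have
\begin{equation}\label{eq:SR}
\prod_{j\in J}D_j=0\quad\hbox{in $\Ha,$ unless $J$ is a cone.}
\end{equation}
Let $\lambda\in\LL\otimes\Ha$ be the element with $\lambda_j=D_j/2\pi i.$ Its
coordinates are nilpotent. For a function $\phi$ holomorphic near
$\xi\in\LL_\CC,$ the value $\phi(\xi+\lambda)\in\Ha$ is thus defined by a
finite Taylor expansion.

For $\tau\in\LL_\CC^\vee,$ the function
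\[
\psi_\tau(\ell):=e^{\tau\cdot\ell}\,
\frac{\prod_{j\le k}\Gamma(1-\ell_j)}{\prod_{j>k}\Gamma(1+\ell_j)}
\]
is holomorphic near $\Ca^\vee.$ The {\bf period series} is
\begin{equation}\label{eq:Psi}
\Psi(\tau):=\sum_{l\in\Ca^\vee\cap\LL}\psi_\tau(l+\lambda).
\end{equation}
To see that it converges, let $|l|:=\sum|l_j|$ and take $\mu\in\LL_\CC$ with
all $|\mu_j|\le1/2.$ The functional equation of $\Gamma$ and the multinomial
theorem give
\[
|\psi_0(l+\mu)|\le C\,2^{|l|}\,
\frac{\prod_{l_j<0}|l_j|!}{\prod_{l_j>0}l_j!}\le C\,(2N)^{|l|}.
\]
By Cauchy's inequalities, $\psi_0(l+\lambda)$ obeys a bound of the same form.
Hence (\ref{eq:Psi}) converges absolutely and locally uniformly when
$-\Re\tau$ lies in a suitable translate of $\Ca.$

For $\tau=\sum_j(\log z_j)D_j,$ the series (\ref{eq:Psi}) is the series
$\Psi(z)$ of \cite[section 4.4]{H}, multiplied by the single valued factor
$z_1\cdots z_k.$ The periods of the mirror $M$ are obtained by applying linear
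forms to it (see \cite{Bat}, \cite{Sti}). As in \cite{H}, an operator on
$H^*(W,\CC)$ is {\bf identified under mirror symmetry} with the monodromy of a
loop if it takes $\Psi$ to the analytic continuation of $\Psi$ along that
loop. For instance,
\begin{equation}\label{eq:shift}
\Psi(\tau+2\pi iL)=e^{L}\,\Psi(\tau),\qquad L\in\Cl(X),
\end{equation}
so the loops near the large complex structure point correspond to tensor
products with line bundles.

\subsection{The Loop of an Edge}\label{sec:loop}

Choose $w$ in the interior of $\Ca$ with $w\cdot h=1,$ and introduce
coordinates $(u,\tau')$ by
\begin{equation}\label{eq:coord}
\tau=(u+u_0)\,w+\tau',\qquad\tau'\cdot h=0,\qquad
u_0:=\log\kappa+\pi i\sum_{j\in I_-'}h_j.
\end{equation}
The monomial $x:=e^{\tau\cdot h}=e^{u+u_0}$ is the coordinate on the rational
curve of $F$ in the toric variety of the secondary fan. The discriminant point
of this curve, other than $0$ and $\infty,$ is $x=e^{u_0}$; it will reappear
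as the singular point of equation (\ref{eq:ode}).

Fix a large $R.$ Let $\gamma$ be the loop in the $u$--plane that runs along
the real axis from $-R$ to $-1,$ goes once counterclockwise around the unit
circle, and returns to $-R.$ The loop $\gamma_F$ is obtained by letting $u$
follow $\gamma$ while $\tau'$ is kept fixed, with
\begin{equation}\label{eq:deep}
-\Re\tau'\in T\omega_0+(\Ca\cap h^\perp)
\end{equation}
for a large constant $T.$ Replacing $\tau'$ by $\tau'-r\omega_0$ and letting
$r\to+\infty$ deforms $\gamma_F$ into a loop around $x=e^{u_0}$ inside the
rational curve. This is the loop of \cite{H}. There it is specified up to
conjugation by the loops (\ref{eq:shift}); the choice of $\Im u_0$ in
(\ref{eq:coord}) removes this ambiguity.

\section{Laplace Integrals and the Monodromy Formula}\label{sec:mon}

We begin with a lemma about functions of one variable. It takes the place of
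both Mellin--Barnes continuations.

\begin{lemma}\label{lem:ray}
Let $A$ and $B$ be meromorphic functions on $\CC$ with values in a finite
dimensional vector space. Assume that:
\begin{enumerate}
\item $A$ is holomorphic and polynomially bounded for $|\arg s|\le\pi/4$ and
$|s|$ large;
\item the poles of $B$ lie in $\frac1d\ZZ_{>0},$ and $B$ is polynomially
bounded at distance at least $\frac1{2d}$ from this set;
\item $A-B=O(e^{-2|s|})$ as $s\to\infty$ along the ray $\arg s=-\pi/4.$
\end{enumerate}
Let $S(u)=\sum_{m\ge m_0}A_me^{mu},$ $\Re u<0,$ where $A_m=A(m)$ for all large
$m.$ Then $S$ can be continued along $\gamma,$ and the result is
\[
S(u)-2\pi i\sum_{s\in\frac1d\ZZ}\Res_s\,\bigl(B(s)e^{su}\bigr).
\]
\end{lemma}

\begin{proof}
For $-7\pi/4\le\theta\le-\pi/4,$ the Laplace integral
\[
\widehat B_\theta(u):=\int_0^{e^{i\theta}\infty}B(s)e^{su}\,ds
\]
is holomorphic in the half plane $|\arg u-\pi+\theta|<\pi/2.$ By Cauchy's
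theorem, the integrals for nearby angles agree on the intersection of their
half planes. As $\arg u$ increases from $\pi$ to $3\pi,$ we let $\theta$
decrease from $-\pi/4$ to $-7\pi/4.$ This continues $\widehat B_{-\pi/4}$
along $\gamma$ into $\widehat B_{-7\pi/4}.$ The two extreme rays bound the
sector $|\arg s|\le\pi/4,$ so for $u<0$ the residue theorem gives
\[
\widehat B_{-7\pi/4}(u)=\widehat B_{-\pi/4}(u)
-2\pi i\sum_s\Res_s\,\bigl(B(s)e^{su}\bigr).
\]

It remains to show that $S-\widehat B_{-\pi/4}$ extends holomorphically to the
disk $|u|<2.$ For $u<0,$ apply the residue theorem to
\[
\frac{A(s)\,e^{su}}{1-e^{-2\pi is}}
\]
on the part of the same sector to the right of a large half--integer. Finitely
many terms of $S,$ and integrals over bounded segments, are entire functions
of $u.$ Up to an entire function, $S$ is therefore the outward integral along
the lower edge minus the outward integral along the upper edge. On the upper
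edge $A/(1-e^{-2\pi is})=O(e^{-2|s|}),$ since $2\pi\sin(\pi/4)>2.$ On the
lower edge $A/(1-e^{-2\pi is})=B+O(e^{-2|s|}),$ for the same reason and by
assumption 3. The integrals of the two error terms against $e^{su}$ are
holomorphic for $|u|<2.$
\end{proof}

We now cut $\Psi$ into series in one variable. Let $n\in\LL/\ZZ h$ run over
the cosets that meet $\Ca^\vee,$ and let the {\bf slice} $\Psi_n$ be the sum
of the terms of (\ref{eq:Psi}) with $l\in n.$ The real line containing the
coset $n$ meets $\Ca^\vee$ in a closed half line with direction $h.$

\begin{lemma}\label{lem:slices}
If $T$ is large, then $\Psi$ and all the $\Psi_n$ can be continued along
$\gamma_F,$ and the continuation of $\Psi$ is the sum of the continuations of
the $\Psi_n.$
\end{lemma}

\begin{proof}
Write $\Psi_n=e^{\tau'\cdot(n+\lambda)}S_n(u)$ and $\nu:=1+\omega_0\cdot n.$
Since $\omega_0$ is positive on $\Ca^\vee\setminus\RR h,$ the norm of $n$ is
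$O(\nu).$ For $l\in n$ and $\ell=l+\lambda,$ the element
$\beta_j:=\ell_j-h_j\,(w\cdot\ell)$ depends only on $n$ and is $O(\nu).$ The
operator $\vartheta_j:=h_j\partial_u+\beta_j$ multiplies the term of index $l$
by $\ell_j.$ We claim that
\begin{equation}\label{eq:ode}
\prod_{j\in I_+}\prod_{r=0}^{h_j-1}(\vartheta_j-r)\,S_n=
e^{u+u_0}\prod_{j\in I_-'}\prod_{r=0}^{|h_j|-1}(\vartheta_j-r)
\prod_{j\in I_-''}\prod_{r=1}^{|h_j|}(r-\vartheta_j)\,S_n.
\end{equation}
By the functional equation of $\Gamma,$ the term of index $l$ on the left
equals the term of index $l-h$ on the right. This accounts for everything
except the first term on the left, for which $l-h\notin\Ca^\vee.$ That term is
divisible by the product of the $D_j$ with $j>k$ and $l_j-h_j<0.$ It vanishes
by lemma \ref{lem:cones}(1) and (\ref{eq:SR}).

Equation (\ref{eq:ode}) has order $\eta,$ and its leading coefficient
$(1-e^u)\prod_{j\in I_+}h_j^{h_j}$ does not vanish on $\gamma.$ Hence $S_n$
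can be continued along $\gamma.$ The coefficient of $\partial_u^r$ is
$O(\nu^{\eta-r}),$ so near $\gamma$ the vector
\[
\mathbf S:=\bigl(S_n,\ \nu^{-1}S_n',\ \ldots,\ \nu^{1-\eta}S_n^{(\eta-1)}\bigr)
\]
satisfies $\|\mathbf S'\|\le C\nu\|\mathbf S\|,$ with $C$ independent of $n.$
Its value at $u=-R$ is bounded independently of $n,$ because (\ref{eq:Psi})
converges absolutely and uniformly near $(u,\tau')=(-R,0).$ Gronwall's
inequality gives $\|S_n\|\le e^{C'\nu}$ in a neighborhood of the whole path.
On the other hand, $|e^{\tau'\cdot n}|\le e^{-T(\nu-1)}$ by (\ref{eq:deep}).
For $T>C',$ the series $\sum_n\Psi_n$ thus converges locally uniformly along
$\gamma_F.$
\end{proof}

The monodromy formula involves three $\LL$--periodic functions on $\LL_\CC$:
\[
P:=\prod_{j\in I_+}(1-e^{-2\pi i\ell_j}),\quad
Q':=\prod_{j\in I_-'}(1-e^{2\pi i\ell_j}),\quad
Q'':=\prod_{j\in I_-''}(1-e^{2\pi i\ell_j}).
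\]
For $\xi\in\LL_\RR$ and a function $\phi$ defined near $\xi,$ put
\begin{equation}\label{eq:rho}
\rho_\xi(\phi):=2\pi i\;Q'(\lambda)\,
\Res_{s=0}\ \Bigl(\frac{Q''\phi}{P}\Bigr)(\xi+\lambda+sh)\ \in\Ha,
\end{equation}
whenever the $\Ha$--valued function of $s$ on the right is meromorphic. For a
coset $n=l+\ZZ h,$ let $\Lambda_n:=l+\frac1d\ZZ h.$

\begin{thm}\label{thm:mon}
Analytic continuation along $\gamma_F$ transforms each slice by
\[
\Psi_n\ \longmapsto\
\Psi_n-\sum_{\xi\in\Lambda_n\cap\,\Ca^\vee}\rho_\xi(\psi_\tau).
\]
\end{thm}

\begin{proof}
Choose $l\in n$ with $l_j<0$ for all $j\in I_+,$ and let $\ell=l+\lambda+sh.$
Then $\psi_\tau(\ell)=V(u)\,g(s)\,e^{su},$ where
\[
V(u):=e^{\tau\cdot(l+\lambda)}\,
\frac{\prod_{j\le k,\,h_j=0}\Gamma(1-\ell_j)}{\prod_{j\in I_0}\Gamma(1+\ell_j)},
\qquad
g(s):=e^{u_0s}\,
\frac{\prod_{j\in I_-''}\Gamma(1-\ell_j)}
{\prod_{j\in I_+\cup I_-'}\Gamma(1+\ell_j)}.
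\]
The factor $V$ is independent of $s$ and entire in $u.$ Define
\[
A(s):=\frac{g(s)}{Q'(\ell)},\qquad
B(s):=g(s)\,\frac{Q''(\ell)}{P(\ell)}=A(s)\,\frac{Q'Q''}{P}(\ell).
\]
We use $\Gamma(1-y)=-y\,\Gamma(-y)$ and the reflection formula in the form
\[
\Gamma(-y)\,\Gamma(1+y)\,(1-e^{\pm2\pi iy})=\pm2\pi i\,e^{\pm\pi iy}.
\]
They give, for certain polynomials $p_A,p_B\in\Ha[s],$
\begin{equation}\label{eq:AB}
A=p_A\,\kappa^s\,
\frac{\prod_{j\in I_-}\Gamma(-\ell_j)}{\prod_{j\in I_+}\Gamma(1+\ell_j)},
\qquad
B=p_B\,\kappa^s\,
\frac{\prod_{j\in I_+}\Gamma(-\ell_j)}{\prod_{j\in I_-}\Gamma(1+\ell_j)}.
\end{equation}
Indeed, in $A$ the factors $e^{-\pi ih_js},$ $j\in I_-',$ turn $e^{u_0s}$ into
$\kappa^s.$ In passing from $A$ to $B$ one acquires the factor
$\prod_{j\in I_+\cup I_-}e^{\pi i\ell_j},$ which is independent of $s$ because
$\sum h_j=0.$

We check the assumptions of lemma \ref{lem:ray}. For $q>0,$ Stirling's formula
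\[
\Gamma(qs+b)\sim\sqrt{2\pi}\;q^{qs}\,(s/e)^{qs}\,(qs)^{b-1/2},
\qquad\Re s\ge0,\quad s\to\infty,
\]
holds uniformly for bounded $b.$ By Cauchy's inequalities, the resulting
bounds remain valid with the nilpotent parameter $\lambda.$ In (\ref{eq:AB})
the factors $(s/e)^{qs}$ cancel each other, and $\kappa^s$ cancels the factors
$q^{qs}.$ Hence, for large $|s|,$ the function $A$ is holomorphic and
polynomially bounded in $\Re s\ge0.$ Replacing $s$ by $-s,$ the same is true
of $B$ in $\Re s\le0.$ Next, $(Q'Q''/P)(\ell)$ is a quotient of two
polynomials of degree $\eta$ in $e^{-2\pi is},$ with constant terms $1$ and
invertible leading coefficients. It is therefore bounded at distance at least
$\frac1{2d}$ from $\frac1d\ZZ,$ and it equals $1+O(|e^{-2\pi is}|)$ as
$\Im s\to-\infty.$ This gives the bound for $B$ in $\Re s\ge0,$ and also
assumption 3. Finally, by (\ref{eq:AB}), every pole $s$ of $B$ satisfies
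\begin{equation}\label{eq:pole}
l_{j_0}+sh_{j_0}\in\ZZ_{\ge0}\quad\hbox{for some }j_0\in I_+,
\end{equation}
so it lies in $\frac1d\ZZ_{>0}.$

By periodicity, $g(m)=Q'(\lambda)A(m)$ for all large integers $m.$ Apply lemma
\ref{lem:ray} to $Q'(\lambda)A$ and $Q'(\lambda)B,$ and multiply by $V.$ We
find that
\[
\Psi_n\ \longmapsto\ \Psi_n-\sum_{\xi\in\Lambda_n}\rho_\xi(\psi_\tau).
\]
Suppose that the term of index $\xi=l+sh$ is not zero. Then $s$ is a pole of
$B,$ so $\xi_{j_0}\ge0$ for some $j_0\in I_+$ by (\ref{eq:pole}). Moreover
$Q'(\lambda)V\ne0.$ This element is divisible by $\prod_{j\in I_-'\cup J}D_j,$
where $J:=\{j\in I_0:l_j<0\},$ so $I_-'\cup J$ is a cone by (\ref{eq:SR}). The
set $\{j>k:\xi_j<0\}$ is contained in $I_-'\cup J\cup(I_+\setminus\{j_0\}).$
Parts 3 and 1 of lemma \ref{lem:cones} now show that $\xi\in\Ca^\vee.$
\end{proof}

\section{Fourier--Mukai Kernels and Monodromy}\label{sec:ker}

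\subsection{The Kernel of an Edge}\label{sec:kernel}

A bounded complex $\Ea^\bullet$ of coherent sheaves on $W\times W$ defines a
Fourier--Mukai functor and a linear operator on $H^*(W,\CC)$:
\[
\Phi_{\Ea^\bullet}(\cdot):={\bf R}p_{2*}
\bigl(\Ea^\bullet\otimes^{\bf L}p_1^*(\cdot)\bigr),\qquad
\Phi^H_{\Ea^\bullet}(\alpha):=p_{2*}
\bigl(\ch(\Ea^\bullet)\cdot p_1^*(\alpha\cdot\Td_W)\bigr).
\]
The Grothendieck--Riemann--Roch theorem for the projection $p_2$ says that
$\Phi^H_{\Ea^\bullet}\circ\ch=\ch\circ\,\Phi_{\Ea^\bullet}.$

Let $f$ be the contraction of $X$ defined by a large multiple of $\omega_0.$
Put $c:=|I_-'|$ and
\begin{gather*}
E_0:=\bigcap_{j\in I_-'}D_j,\qquad Z_0:=f(E_0),\qquad
\La:=\Oa_W\Bigl(\sum_{j\in I_-'}D_j\Bigr),\\
E:=W\cap E_0,\qquad Z:=f(E),\qquad Y:=E\times_ZE\subset W\times W.
\end{gather*}
By Bertini's theorem, $E$ is empty or a smooth complete intersection of
codimension $c$ in $W.$ Its Koszul resolution defines a morphism
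$\La|_E[-c]\to\Oa_W$ in the derived category. Let $\Delta$ be the diagonal of
$W\times W,$ and $\Delta'\cong E$ the diagonal of $Y.$ The complex of
\cite[definition 4.2]{H} is the cone of the composition
\begin{equation}\label{eq:cone}
p_2^*\La\otimes\Oa_Y[-c]\longrightarrow
p_2^*\La\otimes\Oa_{\Delta'}[-c]\longrightarrow\Oa_\Delta.
\end{equation}

We write down equations for $Y.$ Recall \cite[chapter 5]{CLS} that $X=U/G.$
Here $G:=\Hom(\Cl(X),\CC^*),$ and $U\subset\CC^{N-k}$ consists of the points
$(x_j)$ for which $\{j:x_j=0\}$ is a cone. The action is free over the smooth
locus of $X,$ and in particular over $W.$ The vector $h$ defines a subgroup
$\CC^*\subset G,$ which acts on $x_j$ with weight $h_j.$ Let $\overline G$ be
the quotient group. By parts 2 and 3 of lemma \ref{lem:cones}, the preimage of
$E_0$ in $U$ is a product
\[
(\CC^{I_+}\setminus0)\times U_0,\qquad U_0\subset\CC^{I_0}\ \hbox{open}.
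\]
On this set, a polynomial of $h$--weight zero depends only on the coordinates
in $I_0.$ This applies to the sections defining $f,$ so the map $E_0\to Z_0$
is the projection to $Z_0=U_0/\overline G.$ Its fiber over the class of
$y\in U_0$ is the quotient of the weighted projective space
$\PP(h_j:j\in I_+)$ by the finite stabilizer $\overline G_y.$

Consider the weighted projective bundle
\[
q_2:\ \Pa:=\Bigl[\Bigl(\bigoplus_{j\in I_+}\Oa_E(D_j)\setminus0\Bigr)
\Big/\,\CC^*\Bigr]\longrightarrow E,
\]
with fiber coordinates $x_j'$ of weights $h_j.$ The brackets denote the
quotient stack, so sheaves on $\Pa$ are $\CC^*$--equivariant sheaves.
Replacing the coordinates $x_j,$ $j\in I_+,$ of a point of $E$ by the $x_j'$
defines a second map $q_1:\Pa\to[U/G].$ If $j\le k$ and $h_j=0,$ then
$\sigma_j$ has $h$--weight zero, so $q_1^*\sigma_j=q_2^*\sigma_j=0.$ Hence
$\widetilde Y:=q_1^{-1}(W)$ is cut out in $\Pa$ by the equations
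\begin{equation}\label{eq:Y}
q_1^*\sigma_j=0,\qquad j\in I_-''.
\end{equation}
It parametrizes pairs of points of $U$ over $E$ with the same coordinates in
$I_0,$ modulo a free action of $\CC^*\times G.$ In other words,
\begin{equation}\label{eq:fibered}
\widetilde Y=E\times_{[U_0/\overline G]}E.
\end{equation}
This is a projective scheme, and $\iota:=(q_1,q_2):\widetilde Y\to W\times W$
is a finite map with image $Y.$ The use of a stack as the base of the
contraction follows \cite{HLS} and \cite{HK}.

\begin{definition}\label{def:kernel}
Let $\Ka$ be the Koszul complex of the equations (\ref{eq:Y}) on $\Pa.$ Its
homology sheaves are coherent on $\widetilde Y,$ and we set
$\Oa_Y^\vir:=\bigoplus_r\iota_*H_r(\Ka)[r].$ The kernel $\Ea^\bullet(F)$ is
the cone of (\ref{eq:cone}) with $\Oa_Y^\vir$ in the place of $\Oa_Y.$ The
first arrow is given by restricting $H_0(\Ka)=\Oa_{\widetilde Y}$ to the
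diagonal $x'=x.$
\end{definition}

Only the class of the kernel in $K$--theory will be used:
\begin{equation}\label{eq:class}
[\Ea^\bullet(F)]=[\Oa_\Delta]-(-1)^c\,[\,p_2^*\La\otimes\Oa_Y^\vir\,].
\end{equation}
In \cite[propositions 4.13 and 4.17--4.20]{H}, the contraction is taken to
have the following two properties, and both enter the calculation there.
\begin{itemize}
\item[(a)] The fibers of $E_0\to Z_0$ over $Z$ are the spaces
$\PP(h_j:j\in I_+)$ themselves; that is, the groups $\overline G_y$ act
trivially on them.
\item[(b)] $Y$ has the dimension $\dim E+|I_+|-1-|I_-''|$ of a complete
intersection.
\end{itemize}

\begin{lemma}\label{lem:compare}
If {\rm (a)} and {\rm (b)} hold, then $\Oa_Y^\vir=\Oa_Y,$ and $\Ea^\bullet(F)$
is Horja's complex.
\end{lemma}

\begin{proof}
Let $y$ lie over $Z.$ By (a), an element of $\overline G_y$ lifts to an
element of $G$ that fixes a point over $E,$ so it is trivial. Thus
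$[U_0/\overline G]$ coincides with $Z_0$ near $Z,$ and (\ref{eq:fibered})
shows that $\iota$ is an isomorphism onto $Y.$ Since $\Pa$ is smooth, (b) says
that the equations (\ref{eq:Y}) form a regular sequence. Hence $H_r(\Ka)=0$
for $r>0.$
\end{proof}

\subsection{Weighted Projective Spaces}\label{sec:1par}

Let $X$ be a weighted projective space. Then $I_-'=I_0=\emptyset,$ the group
$\overline G$ is trivial, $Z$ is a point and $Y=W\times W.$ Properties (a) and
(b) hold. The kernel is the complex $\Oa_{W\times W}\to\Oa_\Delta,$ and it
acts by
\begin{equation}\label{eq:twist}
\alpha\ \longmapsto\ \alpha-\Bigl(\int_W\alpha\cdot\Td_W\Bigr)\cdot1_W.
\end{equation}

\subsection{An Example with Two Parameters}\label{sec:2par}

The following example shows why $\Oa_Y^\vir$ is needed when (b) fails. Let
$X=\PP^1\times\PP^2,$ let $E_1$ and $E_2$ have bidegrees $(1,1)$ and $(1,2),$
and let $f$ be the projection to $\PP^2.$ The elliptic curve $W$ has equations
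\[
a_0x_0+a_1x_1=b_0x_0+b_1x_1=0,
\]
where $(x_0:x_1)\in\PP^1,$ the $a_r$ are linear forms on $\PP^2,$ and the
$b_r$ are quadratic forms. These four forms have no common zero, so $f$ maps
$E=W$ isomorphically onto the cubic $a_0b_1=a_1b_0.$ Therefore $Y=\Delta$ is a
curve, whereas (b) asks for dimension zero. The complex $\Oa_Y\to\Oa_\Delta$
is acyclic and acts by zero, so it cannot correspond to a monodromy
transformation. A related failure of the ordinary fibered product was observed
in \cite{CF}.

\subsection{The Correspondence for an Arbitrary Edge}

We return to an arbitrary edge $F,$ and we assume neither (a) nor (b).

\begin{proposition}\label{prop:action}
Let $l\in\LL,$ and let $\Xi$ be a set of $d$ consecutive points of
$l+\frac1d\ZZ h$ that contains $l.$ For every function $\phi$ holomorphic near
$\Xi,$
\begin{equation}\label{eq:action}
\Phi^H_{\Ea^\bullet(F)}\bigl(\phi(l+\lambda)\bigr)=
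\phi(l+\lambda)-\sum_{\xi\in\Xi}\rho_\xi(\phi).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear in $\phi,$ and they depend only on its jets of some
fixed order at the points of $\Xi.$ Since $h$ is primitive, these points have
distinct images in the algebraic torus $\LL_\CC/\LL.$ By the Chinese remainder
theorem, some Laurent polynomial on this torus has the same jets as $\phi.$ It
is thus enough to treat the characters
\[
\phi_L(\ell):=e^{2\pi i\,L\cdot\ell},\qquad L\in\Cl(X),
\]
for which $\phi_L(l+\lambda)=e^L=\ch\Oa_W(L).$

We compute ${\bf R}q_{2*}\,q_1^*\Oa(L)$ from the covering of $\Pa$ by the sets
$x_j'\ne0,$ as for a projective space. A Laurent monomial
$\prod_{j\in I_+}(x_j')^{b_j}$ of weight $\sum b_jh_j=L\cdot h$ contributes
the line bundle $\Oa_E(L-\sum b_jD_j).$ It does so in degree $0$ if all
$b_j\ge0,$ in degree $|I_+|-1$ if all $b_j<0,$ and not at all otherwise. The
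class of the direct image is therefore the restriction to $E$ of a class on
$W$ with Chern character
\begin{equation}\label{eq:cech}
\sum_{{\rm all}\ b_j\ge0}e^{L-\sum b_jD_j}\ -\
(-1)^{|I_+|}\sum_{{\rm all}\ b_j<0}e^{L-\sum b_jD_j},
\end{equation}
where both sums are over the monomials of weight $L\cdot h.$ On the other
hand, with $t=e^{2\pi is},$
\[
\Bigl(\frac{\phi_L}{P}\Bigr)(l+\lambda+sh)=
\frac{e^L\,t^{L\cdot h}}{\prod_{j\in I_+}(1-t^{-h_j}e^{-D_j})}.
\]
The function $1/(1-y)$ expands as $\sum_{b\ge0}y^b$ at $y=0$ and as
$-\sum_{b<0}y^b$ at $y=\infty.$ Hence (\ref{eq:cech}) is the constant term of
the above rational function at $t=\infty$ minus its constant term at $t=0.$
This difference is the sum of the residues in $\CC^*$ of its product with
$dt/t=2\pi i\,ds.$ The poles in $\CC^*$ are $d$-th roots of unity, so
(\ref{eq:cech}) equals
\begin{equation}\label{eq:push}
2\pi i\sum_{\xi\in\Xi}\ \Res_{s=0}\
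\Bigl(\frac{\phi_L}{P}\Bigr)(\xi+\lambda+sh).
\end{equation}

By the projection formula, the kernel $\Oa_Y^\vir$ takes $\Oa_W(L)$ to the
class of ${\bf R}q_{2*}(\Ka\otimes q_1^*\Oa(L)),$ pushed forward from $E$ to
$W.$ We have $[\Ka]=\prod_{j\in I_-''}(1-[q_1^*\Oa(D_j)]),$ so by linearity
the factor $\Ka$ replaces $\phi_L$ by $Q''\phi_L$ in (\ref{eq:push}). By the
Koszul resolution of $\Oa_E,$ restricting a class to $E$ and pushing it
forward multiplies its Chern character by $\prod_{j\in I_-'}(1-e^{-D_j}).$
Finally,
\[
(-1)^c\,\ch(\La)\prod_{j\in I_-'}(1-e^{-D_j})=
\prod_{j\in I_-'}(1-e^{D_j})=Q'(\lambda).
\]
In view of (\ref{eq:class}) and (\ref{eq:rho}), this proves (\ref{eq:action})
for $\phi_L.$
\end{proof}

\begin{thm}\label{thm:main}
Let $W$ be a smooth Calabi--Yau complete intersection as in section
\ref{sec:toric}, and let $F$ be any edge of the secondary polytope at the
vertex of $W.$ The analytic continuation of the period series $\Psi$ along
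$\gamma_F$ is $\Phi^H_{\Ea^\bullet(F)}(\Psi).$ That is, mirror symmetry
identifies the cohomology action of the kernel $\Ea^\bullet(F)$ with the
monodromy of the loop $\gamma_F.$
\end{thm}

\begin{proof}
By lemma \ref{lem:slices}, it suffices to consider one slice $\Psi_n.$ The set
$\Lambda_n\cap\Ca^\vee$ is an arithmetic progression with a first term and
with difference $h/d.$ Divide it into blocks $\Xi$ of $d$ consecutive points.
Each block contains exactly one point $l\in\LL,$ and these points index the
terms of $\Psi_n.$ The function $\psi_\tau$ is holomorphic near every block.
Adding the identities (\ref{eq:action}) for $\phi=\psi_\tau$ gives
\[
\Phi^H_{\Ea^\bullet(F)}(\Psi_n)=
\Psi_n-\sum_{\xi\in\Lambda_n\cap\,\Ca^\vee}\rho_\xi(\psi_\tau).
\]
By theorem \ref{thm:mon}, this is the continuation of $\Psi_n$ along
$\gamma_F.$
\end{proof}

\begin{remark}
By lemma \ref{lem:compare}, the theorem specializes to
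\cite[theorem 4.21]{H}. For a weighted projective space, the loops around
$x=0$ and $x=e^{u_0}$ generate the fundamental group of
$\PP^1\setminus\{0,e^{u_0},\infty\}.$ They act by (\ref{eq:shift}) and
(\ref{eq:twist}), which is the dictionary of \cite[theorem 4.9]{H}.
\end{remark}

\begin{remark}
Let $\xi\in\Xi\setminus\{l\},$ and apply proposition \ref{prop:action} to a
function that vanishes near all the other points of $\Xi.$ It follows that
$\rho_\xi$ is zero on every holomorphic germ. The vanishing of these
fractional residues, for which condition 4.1 of \cite{H} was introduced, is
thus a consequence of the smoothness of $W.$
\end{remark}

\end{document}
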